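\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial\Omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\textbf{Slowly decaying inner functions and the classification of nearly maximal solutions of semilinear equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution of $\Delta u=u_+^p$ is nearly maximal if its difference from the maximal solution has a harmonic majorant. Such a solution is determined by a measure on the boundary. Ivrii and Nicolau gave a necessary condition and a sufficient condition for a measure on the circle to arise in this way, and left the exact description open. We solve this problem for all $p>1$ and all smooth bounded domains in $\R^n$. A measure $\mu$ arises if and only if its Poisson integral grows fast enough, in the sense of an explicit integral test, along the normal at $\mu$-almost every point. As in work of Malman on cyclic inner functions, a singular inner function of slow decay disappears under approximation from the inside of the disk. We find the exact rate of decay at which this happens for our equation. We also show that for $p>3$ no Beurling--Carleson condition, whatever its gauge, describes the measures in question, and we extend Ivrii's theorem on the Liouville equation to all dimensions.
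\end{abstract}

\section{Background and results}

Let $\Omega$ be a bounded domain with smooth boundary in $\R^n$, $n\geq 2$, and let $\delta(x)$ be the distance from $x$ to $\bd$. We consider classical solutions in $\Omega$ of the equation
\begin{equation}\label{maineq}
\Delta u=f(u),
\end{equation}
where either $f(u)=u_+^p=\max(u,0)^p$ with $p>1$, or $f(u)=e^{2u}$. In order to treat both cases at once, we set
\[
\beta=\frac{2}{p-1}\ \text{ in the first case},\qquad \beta=0\ \text{ in the second},\qquad \gamma=\frac1{1+\beta}.
\]
By the theorem of Keller \cite{keller} and Osserman \cite{osserman}, there is a solution $U$ which dominates every other solution. Its size is classical (see \cite{bandlemarcus} and \cite{lazermckenna}):
\begin{equation}\label{Usize}
U\asymp\delta^{-\beta}\ \text{ if } f(u)=u_+^p,\qquad U=\log(1/\delta)+O(1)\ \text{ if } f(u)=e^{2u}.
\end{equation}
For any solution $u$, the difference $U-u$ is non-negative and subharmonic. One says that $u$ is \textit{nearly maximal} if $U-u$ has a harmonic majorant. The least such majorant is the Poisson integral $P\mu$ of a finite positive measure $\mu$ on $\bd$, called the \textit{deficiency measure} of $u$. We normalize so that $P\sigma=1$, where $\sigma$ is the surface measure of total mass one. In the unit disk $\D$, near maximality means that the means of $U-u$ over the circles $|z|=r$ are bounded, and $\mu$ is the weak-star limit of $(U-u)(r\zeta)\,d\sigma(\zeta)$. The deficiency measure determines the solution. To classify the nearly maximal solutions is therefore to decide which measures occur.

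For the Liouville equation $\Delta u=e^{2u}$ in the disk, this was done by Ivrii in \cite{ivrii}, on the way to his description of the inner factors of derivatives of inner functions. By a \textit{gauge} we mean a non-decreasing function $\phi:(0,1]\to(0,\infty)$ for which $\phi(t)/t$ is non-increasing. A compact subset $E$ of the circle $\T$ is a \textit{$\phi$-set} if it has length zero and its complementary arcs $J$ satisfy
\[
\sum_J\phi(|J|)<\infty,\qquad |J|:=\sigma(J).
\]
The gauge $t\log(e/t)$ gives the Beurling--Carleson sets. Ivrii proved that the deficiency measures are the measures concentrated on countable unions of these. They are the same sets that govern cyclicity of singular inner functions in the Bergman spaces, by the theorem of Korenblum \cite{korenblum} and Roberts \cite{roberts}. For powers, Ivrii and Nicolau obtained in \cite{ivriinicolau} the following partial analogue.

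\begin{thm}[Ivrii--Nicolau]\label{INthm}
Let $\Omega=\D$ and $f(u)=u_+^p$. If $1<p\leq 3$, then $U$ is the only nearly maximal solution. If $p>3$ and $\alpha=\frac{p-3}{p-1}$, then each deficiency measure is concentrated on a countable union of $t^\alpha$-sets. In the other direction, a finite positive measure concentrated on a countable union of $t^{\alpha'}$-sets, where $\alpha'<\alpha$, is a deficiency measure.
\end{thm}

They ask whether the necessary condition is also sufficient. Our purpose is to give a complete description of the deficiency measures.

We approach the problem through rates of decay rather than through carrier sets. Let $S_\mu$ be the singular inner function with $|S_\mu|=e^{-P\mu}$. Ransford \cite{ransford} used Frostman's construction of evenly spread measures to show that $S_\mu$ may decay arbitrarily slowly. Malman \cite{malman} observed that slow decay is by itself enough to make $S_\mu$ cyclic in a growth class: the quotients $S_\mu(z)/S_\mu(rz)$ stay bounded in the class and tend to $1$, so that nothing of $\mu$ is left in the limit. The corresponding procedure for \eqref{maineq} is to solve the equation in the disk $|z|<r$ with boundary values $U+\log|S_\mu|$, and to let $r\to1$. Here, too, slow decay makes $\mu$ disappear. We will show that this principle has an exact converse, provided that the decay is measured separately on each radius.

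For $\zeta\in\bd$, let $\zeta_t$ be the point at distance $t$ from $\zeta$ on the inner normal. Fix $t_0\in(0,1)$ so small that $(\zeta,t)\mapsto\zeta_t$ is a diffeomorphism of $\bd\times[0,2t_0]$ onto $\{x\in\overline\Omega:\delta(x)\leq 2t_0\}$, with $\delta(\zeta_t)=t$. From now on, \textit{measure} means finite positive Borel measure on $\bd$. We define
\begin{equation}\label{Wdef}
W_\mu(\zeta)=\int_0^{t_0}\big(t^\beta P\mu(\zeta_t)\big)^{-\gamma}\,\frac{dt}{t},
\end{equation}
and also
\[
D_\mu(\xi)=\int_{\bd}\frac{d\mu(\zeta)}{|\xi-\zeta|^n},\qquad
\Phi(a)=\int_0^a\min(1,s^{-\gamma})\,ds .
\]
For large $a$, the function $\Phi(a)$ is comparable to $a^{2/(p+1)}$ in the power case and to $\log a$ in the exponential case. On the circle, $2D_\mu$ is the modulus of the angular derivative of $S_\mu$. Here is our main result.

\begin{thm}\label{mainthm}
For a measure $\mu$ on $\bd$, the following are equivalent.
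\begin{enumerate}[(i)]
\item $\mu$ is the deficiency measure of a nearly maximal solution of \eqref{maineq}.
\item $W_\mu(\zeta)<\infty$ for $\mu$-almost every $\zeta$.
\item There is a measure $\lambda$ such that $\mu$ is concentrated on the set $\{W_\lambda<\infty\}$.
\item $\mu$ is a countable sum of measures $\nu$ which satisfy $\int_{\bd}\Phi(D_\nu)\,d\sigma<\infty$.
\end{enumerate}
The solution in $(i)$ is unique.
\end{thm}

Thus, in the setting of Theorem \ref{INthm}, a measure $\mu$ is a deficiency measure if and only if
\[
\int_0^1 P\mu(r\zeta)^{-\frac{p-1}{p+1}}\,(1-r)^{-\frac{p+3}{p+1}}\,dr<\infty\qquad\text{for $\mu$-almost every }\zeta\in\T.
\]
In any dimension we have $P\mu(\zeta_t)=O(t^{1-n})$, and this rate is attained at an atom. It follows that $\Delta u=u_+^p$ has a nearly maximal solution other than $U$ exactly when $p>\frac{n+1}{n-1}$.

The theorem also identifies the part of an arbitrary measure which survives approximation from the inside. Let $\Omega_1\Subset\Omega_2\Subset\dots$ be smooth domains with union $\Omega$.

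\begin{cor}\label{survive}
Let $\mu$ be any measure, and let $u_k$ solve \eqref{maineq} in $\Omega_k$ with boundary values $U-P\mu$. Then $u_k$ converges pointwise to the nearly maximal solution whose deficiency measure is the restriction of $\mu$ to $\{W_\mu<\infty\}$.
\end{cor}

Both statements are proved in Section \ref{mainsec}. Following \cite{ivrii}, we call a measure \textit{invisible} if it dominates no non-zero deficiency measure. By Theorem \ref{mainthm}, this means that $W_\mu=\infty$ holds $\mu$-almost everywhere. We can now say exactly how slow a decay forces invisibility.

\begin{thm}\label{slowthm}
Let $\Omega=\D$, and let $w:(0,1]\to(0,\infty)$ be non-increasing, with $tw(t)$ non-decreasing. The bound
\[
|S_\mu(z)|\geq e^{-w(1-|z|)},\qquad z\in\D,
\]
implies that the singular measure $\mu$ is invisible if and only if
\begin{equation}\label{wdiv}
\int_0^1\big(t^\beta w(t)\big)^{-\gamma}\,\frac{dt}{t}=\infty .
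\end{equation}
\end{thm}

Measures on $t^\alpha$-sets are known to satisfy a test similar to \eqref{Wdef}, but with the exponent $1$ in place of $\gamma$ (see \cite[Section 3]{ivriinicolau}, and the earlier work \cite{bbc}). For powers we have $\gamma<1$, and the difference between the two exponents leads to our last main result.

\begin{thm}\label{gaugethm}
Let $\Omega=\D$, $f(u)=u_+^p$ with $p>3$, and $\alpha=\frac{p-3}{p-1}$.
\begin{enumerate}[(i)]
\item Consider the compact sets of length zero whose complementary arcs satisfy
\begin{equation}\label{logcond}
\sum_J|J|^\alpha\log^\kappa(e/|J|)<\infty .
\end{equation}
If $\kappa>\frac2{p-1}$, then every measure concentrated on a countable union of such sets is a deficiency measure. If $\kappa=\frac2{p-1}$, then one such set supports an invisible probability measure.
\item There is no gauge $\phi$ for which the deficiency measures are exactly the measures concentrated on countable unions of $\phi$-sets.
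\end{enumerate}
\end{thm}

In particular, the question of Ivrii and Nicolau has a negative answer, and a change of gauge does not repair it. It is our recollection, which we have not been able to confirm, that a Cantor-type counterexample for the gauge $t^\alpha$ itself has recently been announced. We claim no priority for that special case.

Theorems \ref{slowthm} and \ref{gaugethm} are proved in Section \ref{disksec}. In Section \ref{liouvillesec} we return to the Liouville equation and obtain Ivrii's theorem in all dimensions. Section \ref{questionsec} contains two questions.

\section{Proof of Theorem \ref{mainthm}}\label{mainsec}

In this section, $c$ and $C$ denote positive constants which depend only on $\Omega$ and $f$, unless a subscript indicates otherwise. The ball $B(x,r)$ is closed, and $\|\mu\|$ is the total mass of $\mu$. For a non-empty compact set $E\subset\bd$ we write
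\[
\rho_E(\xi)=\operatorname{dist}(\xi,E),\qquad E_t=\{\xi\in\bd:\rho_E(\xi)\leq t\}.
\]
We have $\sigma(B(\zeta,s))\leq Cs^{n-1}$ for $\zeta\in\bd$ and $s>0$, and the reverse inequality, with another constant, for $s\leq t_0$.

We use the standard kernel estimates in smooth domains (see \cite{chungzhao}). The Poisson kernel is comparable to $\delta(x)|x-\zeta|^{-n}$, and so
\begin{equation}\label{PA}
P\mu(\xi_t)\asymp t\,A_\mu(\xi,t),\quad 0<t\leq t_0,\qquad\text{where}\quad
A_\mu(\xi,t):=\int_{\bd}\frac{d\mu(\zeta)}{(t+|\xi-\zeta|)^n}.
\end{equation}
Note that $A_\mu(\xi,t)$ is defined for all $t\geq0$, decreases in $t$, and equals $D_\mu(\xi)$ at $t=0$. Also,
\begin{equation}\label{DA}
D_\nu(\xi)\leq 2^nA_\mu(\xi,\rho_E(\xi))\qquad\text{if $\nu\leq\mu$ is supported on $E$}.
\end{equation}
The Green function satisfies
\begin{equation}\label{green}
G(x,y)\leq C\min\Big(\frac{\delta(x)}{|x-y|^{n-1}},\frac{\delta(x)\delta(y)}{|x-y|^n}\Big),
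\end{equation}
and $G(x,y)\geq c\,\delta(x)^{2-n}$ if $|x-y|\leq\delta(x)/2$. The Green potential $Gg$ of a locally bounded function $g\geq0$ is finite if and only if $\int_\Omega g\delta\,dx<\infty$.

In terms of $v=U-u\geq0$, equation \eqref{maineq} reads
\begin{equation}\label{veq}
\Delta v=F(x,v),\qquad F(x,s):=f(U(x))-f(U(x)-s).
\end{equation}
The function $F$ is locally Lipschitz, non-decreasing in $s$, and vanishes at $s=0$. It equals $U^p\big(1-(1-s/U)_+^p\big)$ or $e^{2U}(1-e^{-2s})$. In both cases \eqref{Usize} gives
\begin{equation}\label{Fsize}
F(x,s)\asymp\delta(x)^{-2}\min\big(s,\delta(x)^{-\beta}\big),\qquad s\geq0.
\end{equation}
By the Riesz decomposition theorem, $\mu$ is a deficiency measure if and only if there is a solution $v\geq0$ of \eqref{veq} with
\begin{equation}\label{riesz}
v+G[F(\cdot,v)]=P\mu .
\end{equation}
We then say that $v$ \textit{corresponds} to $\mu$. By \eqref{Fsize}, a non-negative solution of \eqref{veq} satisfies $\Delta v=Vv$ with $0\leq V\leq C\delta^{-2}$. Harnack's inequality \cite[Theorem 8.20]{gt} and scaling show that $v(x)\asymp v(y)$ for $|x-y|\leq\delta(x)/2$. By chaining, $v(\xi_t)\asymp v(\zeta_t)$ for $|\xi-\zeta|\leq t\leq t_0$.

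We begin with existence. This step follows a standard scheme for equations with measure data (see \cite{marcusveron}, and \cite{ivrii, ivriinicolau} for the disk). For any measure $\mu$, the functions $0$ and $P\mu$ are a subsolution and a supersolution of \eqref{veq}. Hence there is a unique solution $v_k$ in $\Omega_k$ with boundary values $P\mu$, and $0\leq v_k\leq P\mu$. By the comparison principle, $v_{k+1}\leq v_k$ in $\Omega_k$. By interior estimates,
\begin{equation}\label{vlimit}
v^\mu:=\lim_{k\to\infty}v_k
\end{equation}
solves \eqref{veq} in $\Omega$. Another comparison shows that $v^\mu$ is the largest solution which is dominated by $P\mu$.

\begin{lemma}\label{existence}
If $v$ and $v'$ correspond to measures $\mu\leq\mu'$, then $v\leq v'$. Moreover, every measure which satisfies condition $(iv)$ of Theorem \ref{mainthm} is a deficiency measure.
\end{lemma}

\begin{proof}
Since $F$ is non-decreasing in $s$, the function $(v-v')_+$ is subharmonic. By \eqref{riesz} it is dominated by the potential $G[F(\cdot,v')]$, and so it vanishes.

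Differentiation with respect to $a$ shows that
\[
\Phi(a)=\int_0^1\min(at,t^{-\beta})\,\frac{dt}{t}.
\]
Suppose that $\int\Phi(D_\nu)\,d\sigma<\infty$. By \eqref{PA} we have $P\nu(\xi_t)\leq CtD_\nu(\xi)$, and \eqref{Fsize} yields
\[
\int_{\{\delta<t_0\}}F(x,P\nu)\,\delta\,dx\leq C\int_{\bd}\Phi(D_\nu)\,d\sigma<\infty .
\]
Thus $F(\cdot,P\nu)$ has a finite potential. Let $G_k$ be the Green function of $\Omega_k$. The functions $v_k$ constructed from $\nu$ satisfy $v_k+G_k[F(\cdot,v_k)]=P\nu$ in $\Omega_k$. Since $G_k$ increases to $G$ and $F(\cdot,v_k)\leq F(\cdot,P\nu)$, dominated convergence shows that $v^\nu$ corresponds to $\nu$.

Now let $\mu=\sum_j\nu_j$ be as in $(iv)$. The function $\Phi$ is concave and vanishes at $0$, hence it is subadditive. So the previous paragraph applies to each partial sum. The corresponding solutions increase and are dominated by $P\mu$. Their limit solves \eqref{veq}, and it satisfies \eqref{riesz} by monotone convergence.
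\end{proof}

The converse is harder, because the information in \eqref{riesz} concerns $v$, which may be much smaller than $P\mu$. The next lemma shows that this does not happen on typical normals. Its first assertion is a form of the Fatou--Na\"im--Doob theorem, and we give a direct proof.

\begin{lemma}\label{fatou}
Let $v$ correspond to $\mu\neq0$. For $\mu$-almost every $\zeta$,
\[
\lim_{t\to0}\frac{v(\zeta_t)}{P\mu(\zeta_t)}=1\qquad\text{and}\qquad\lim_{t\to0}t^\beta v(\zeta_t)=\infty .
\]
\end{lemma}

\begin{proof}
For any measure $\lambda$ we have $A_\lambda(\zeta,t)=n\int_0^\infty\lambda(B(\zeta,r))(t+r)^{-n-1}dr$. By \eqref{PA}, the quotient $P\lambda(\zeta_t)/P\mu(\zeta_t)$ is therefore at most $C\sup_r\lambda(B(\zeta,r))/\mu(B(\zeta,r))$. The weak type inequality for the centred maximal function \cite[Theorem 2.19]{mattila} gives
\begin{equation}\label{weak}
\mu\Big\{\zeta:\sup_{0<t\leq t_0}\frac{P\lambda(\zeta_t)}{P\mu(\zeta_t)}>s\Big\}\leq\frac{C\|\lambda\|}{s}.
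\end{equation}
With $\lambda=\sigma$, this shows that $\inf_tP\mu(\zeta_t)>0$ for $\mu$-almost every $\zeta$.

Put $g=F(\cdot,v)$. Then $g\leq C\delta^{-2}P\mu$ and $\int g\delta\,dx<\infty$. Fix $0<\epsilon<1/2$ and $0<\tau<t_0$. For $x=\zeta_t$ with $t<\tau/2$, we split the integral $Gg(x)=\int G(x,y)g(y)\,dy$ into three parts.

On $B(x,\epsilon t)$ we have $g\leq Ct^{-2}P\mu(x)$. By the first bound in \eqref{green}, this ball contributes at most $C_1\epsilon P\mu(x)$, where $C_1$ is independent of $\epsilon$ and $\tau$. By the second bound in \eqref{green}, the set $\{\delta\geq\tau\}$ contributes $O(t)$ as $t\to0$. A remaining point has the form $y=\xi_s$ with $s<\tau$ and $|x-y|>\epsilon t$. Since $s\leq t+|x-y|$, we have
\[
t+|\zeta-\xi|\leq 3t+2|x-y|\leq 4\epsilon^{-1}|x-y|.
\]
These points therefore contribute at most $C\epsilon^{-n}P\lambda_\tau(x)$, where $\lambda_\tau$ is the image of the measure $g\delta\,1_{\{\delta<\tau\}}\,dy$ under the projection $\xi_s\mapsto\xi$. By \eqref{weak},
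\[
\mu\Big\{\zeta:\limsup_{t\to0}\frac{Gg(\zeta_t)}{P\mu(\zeta_t)}>(C_1+1)\epsilon\Big\}\leq C\epsilon^{-n-1}\|\lambda_\tau\|.
\]
We let $\tau\to0$, so that $\|\lambda_\tau\|\to0$, and then $\epsilon\to0$. It follows that $Gg(\zeta_t)=o(P\mu(\zeta_t))$ for $\mu$-almost every $\zeta$. In view of \eqref{riesz}, this is the first assertion.

If we integrate only over $B(\zeta_t,t/2)$ and use \eqref{Fsize} and Harnack's inequality, we obtain $Gg(\zeta_t)\geq c\min(v(\zeta_t),t^{-\beta})$. Wherever the first assertion holds, this minimum is thus $o(v(\zeta_t))$, which is the second assertion.
\end{proof}

We also need a lower bound for $v$ away from the typical normals. It says that $v$ decreases at most linearly towards the boundary until it has come down to the level $\delta^{-\beta}$.

\begin{lemma}\label{hopf}
There are constants $c_0,C_0>0$ such that every non-negative solution $v$ of \eqref{veq} satisfies
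\[
v(\xi_t)\geq c_0\,\frac tr\,v(\xi_r)-C_0t^{-\beta},\qquad \xi\in\bd,\quad 0<t\leq r\leq t_0.
\]
\end{lemma}

\begin{proof}
For $t\geq r/2$ this follows from Harnack's inequality. Let $t<r/2$, put $R=r-t/2$, and let $M$ be the maximum of $U$ on $\{\delta\geq t/2\}$. This set contains $B(\xi_r,R)$. The function $u=U-v$ is subharmonic, since $f\geq0$. Hence
\[
h:=M-u=v+(M-U)
\]
is superharmonic, and $h\geq v\geq0$ on $B(\xi_r,R)$. On $B(\xi_r,r/2)$ we have $h\geq cv(\xi_r)$ by Harnack's inequality.

Since $3r/4<R<r$, the harmonic function in the annulus $r/2<|x-\xi_r|<R$ with values $1$ on the inner sphere and $0$ on the outer sphere is at least $c(R-|x-\xi_r|)/r$. The point $\xi_t$ lies in this annulus, at distance $t/2$ from the outer sphere. The minimum principle gives $h(\xi_t)\geq c_0(t/r)v(\xi_r)$. Finally, $M-U(\xi_t)\leq C_0t^{-\beta}$ in both cases of \eqref{Usize}.
\end{proof}

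\begin{lemma}\label{necessity}
A deficiency measure $\mu$ is concentrated on a countable union of disjoint compact sets $E$, each of which satisfies
\[
\int_0^{t_0}t^{-\beta}\sigma(E_t)\,\frac{dt}{t}<\infty\qquad\text{and}\qquad\int_{\bd}\Phi(D_{\mu|_E})\,d\sigma<\infty .
\]
In particular, $\mu$ is singular.
\end{lemma}

\begin{proof}
Let $v$ correspond to $\mu\neq0$, and set
\[
I(\xi)=\int_0^{t_0}\min\big(v(\xi_t),t^{-\beta}\big)\,\frac{dt}{t}.
\]
The potential in \eqref{riesz} is finite, so \eqref{Fsize} shows that $I\in L^1(\sigma)$. By Egorov's theorem and inner regularity, $\mu$ is concentrated on countably many disjoint compact sets on each of which both limits in Lemma \ref{fatou} are uniform. Let $E$ be one of them, and put $\nu=\mu|_E$. By Harnack's inequality there is $t_1\in(0,t_0]$ such that
\begin{equation}\label{sawtooth}
v(\xi_t)\geq t^{-\beta}\quad\text{and}\quad v(\xi_t)\geq cP\mu(\xi_t)\qquad\text{for } 0<t\leq t_1,\ \xi\in E_t.
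\end{equation}
The first inequality gives $\int_0^{t_1}t^{-\beta-1}\sigma(E_t)\,dt\leq\int I\,d\sigma$. This proves the first claim, and shows that $\sigma(E)=0$.

The function $D_\nu$ is bounded outside $E_{t_1}$. Consider then a point $\xi$ for which $r:=\rho_E(\xi)$ lies in $(0,t_1]$, and put $a=v(\xi_r)/r$. By \eqref{DA}, \eqref{PA} and \eqref{sawtooth},
\begin{equation}\label{Da}
D_\nu(\xi)\leq 2^nA_\mu(\xi,r)\leq Ca.
\end{equation}
Let $K=(C_0+1)/c_0$. We claim that
\[
v(\xi_t)\geq t^{-\beta}\qquad\text{whenever }(K/a)^\gamma\leq t\leq t_1 .
\]
For $t\geq r$ this is contained in \eqref{sawtooth}. For $t<r$ we note that $at\geq Kt^{-\beta}$, so that Lemma \ref{hopf} gives $v(\xi_t)\geq c_0at-C_0t^{-\beta}\geq t^{-\beta}$.

Consequently, if $a$ exceeds a constant which depends only on $K$, $\beta$ and $t_1$, then
\[
I(\xi)\geq\int_{(K/a)^\gamma}^{t_1}t^{-\beta-1}\,dt\geq c\,\Phi(a).
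\]
Indeed, for large $a$ both the integral and $\Phi(a)$ are comparable to $a^{\beta\gamma}=a^{1-\gamma}$ if $\beta>0$, and to $\log a$ if $\beta=0$. Together with \eqref{Da} and the concavity of $\Phi$, this shows that $\Phi(D_\nu)\leq C_{E,\mu}(1+I)$ almost everywhere with respect to $\sigma$. The second claim follows.
\end{proof}

It remains to pass between the integral of $\Phi(D_\nu)$ and the pointwise test \eqref{Wdef}. The next lemma plays the part that Wolff's inequality \cite{hedbergwolff} has in nonlinear potential theory, although the exponent in our potential is negative. Set
\[
\widetilde W_\mu(\zeta)=\int_0^\infty\Phi'(A_\mu(\zeta,t))\,\frac{dt}{t^2}.
\]
We have $\Phi'\leq1$. If $\mu\neq0$, then $A_\mu(\zeta,t)$ is bounded away from zero for $t\leq t_0$, so $\Phi'(A_\mu)$ is comparable to $A_\mu^{-\gamma}$ in that range. By \eqref{PA} and the identity $\beta\gamma=1-\gamma$, the functions $W_\mu$ and $\widetilde W_\mu$ are finite at the same points. Both decrease when $\mu$ increases.

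\begin{lemma}\label{wolff}
\begin{enumerate}[(a)]
\item If $\int\Phi(D_\nu)\,d\sigma<\infty$, then $\int\widetilde W_\nu\,d\nu<\infty$.
\item If $\widetilde W_\lambda$ is bounded on a compact set $E$, and $\nu\leq\lambda$ is supported on $E$, then $\int\Phi(D_\nu)\,d\sigma<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Phi'$ is non-increasing, and $\Phi'(a)\leq2^n\Phi'(2^na)$. By differentiating $\Phi(A_\lambda(\xi,t))$ with respect to $t$, we obtain for every measure $\lambda$ and every $r\geq0$ the identity
\begin{equation}\label{identity}
\Phi(A_\lambda(\xi,r))=n\int_{\bd}\int_r^\infty\frac{\Phi'(A_\lambda(\xi,t))}{(t+|\xi-\zeta|)^{n+1}}\,dt\,d\lambda(\zeta).
\end{equation}

For $(a)$, take $\lambda=\nu$ and $r=0$, integrate with respect to $d\sigma(\xi)$, and keep only the region $|\xi-\zeta|\leq t\leq t_0$. There we have $A_\nu(\xi,t)\leq2^nA_\nu(\zeta,t)$, and so
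\[
\int_{\bd}\Phi(D_\nu)\,d\sigma\geq c\int_{\bd}\int_0^{t_0}\Phi'(A_\nu(\zeta,t))\,\frac{dt}{t^2}\,d\nu(\zeta).
\]
The range $t>t_0$ adds at most $1/t_0$ to $\widetilde W_\nu$.

For $(b)$, take $r=\rho_E(\xi)$. Fix $\zeta\in\bd$, let $\zeta'$ be a nearest point of $E$, and substitute $s=t+|\xi-\zeta|$. If $t\geq\rho_E(\xi)$, then $s\geq\rho_E(\zeta)=|\zeta-\zeta'|$. Therefore, for all $\eta\in\bd$,
\[
t+|\xi-\eta|\leq s+|\zeta-\eta|\leq 2(s+|\zeta'-\eta|),
\]
which gives $A_\lambda(\xi,t)\geq2^{-n}A_\lambda(\zeta',s)$. Since also $\xi\in B(\zeta,s)$, we find that
\begin{align*}
\int_{\bd}\int_{\rho_E(\xi)}^\infty\frac{\Phi'(A_\lambda(\xi,t))}{(t+|\xi-\zeta|)^{n+1}}\,dt\,d\sigma(\xi)
&\leq2^n\int_0^\infty\Phi'(A_\lambda(\zeta',s))\,\frac{\sigma(B(\zeta,s))}{s^{n+1}}\,ds\\
&\leq C\sup_E\widetilde W_\lambda .
\end{align*}
We integrate with respect to $d\lambda(\zeta)$. By \eqref{identity}, the function $\xi\mapsto\Phi(A_\lambda(\xi,\rho_E(\xi)))$ belongs to $L^1(\sigma)$, and \eqref{DA} completes the proof.
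\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Lemmas \ref{existence} and \ref{necessity} give uniqueness and the equivalence of $(i)$ and $(iv)$. Let $\mu=\sum_j\nu_j$ be as in $(iv)$. By part $(a)$ of Lemma \ref{wolff}, $W_\mu\leq W_{\nu_j}<\infty$ holds $\nu_j$-almost everywhere for each $j$, and so $(ii)$ holds. Clearly $(ii)$ implies $(iii)$.

Assume $(iii)$. After replacing $\lambda$ by $\lambda+\mu$, we may suppose that $\mu\leq\lambda$. By inner regularity, $\mu$ is concentrated on countably many disjoint compact sets on each of which $\widetilde W_\lambda$ is bounded. Part $(b)$ of Lemma \ref{wolff} applies to the restrictions of $\mu$ to these sets, and yields $(iv)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{survive}]
The limit of the functions $u_k$ is $U-v^\mu$, with $v^\mu$ as in \eqref{vlimit}. Since $v^\mu\leq P\mu$, the solution $v^\mu$ corresponds to a measure $\mu^*\leq\mu$. Let $\mu'$ be the restriction of $\mu$ to $\{W_\mu<\infty\}$. By part $(ii)$ of the theorem, $W_\mu\leq W_{\mu^*}<\infty$ holds $\mu^*$-almost everywhere, and so $\mu^*\leq\mu'$. By part $(iii)$, some solution $v'$ corresponds to $\mu'$. It is dominated by $P\mu$, hence by $v^\mu$. Passing to least harmonic majorants, we get $\mu'\leq\mu^*$.
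\end{proof}

\section{Proofs of Theorems \ref{slowthm} and \ref{gaugethm}}\label{disksec}

We first record a sufficient condition in terms of sets. It is valid for every domain $\Omega$ and both nonlinearities.

\begin{lemma}\label{sets}
Let $\mu$ be concentrated on a countable union of compact sets $E$ which satisfy
\[
\int_0^{t_0}\big(t^{-\beta}\sigma(E_t)\big)^\gamma\,\frac{dt}{t}<\infty .
\]
Then $\mu$ is a deficiency measure.
\end{lemma}

\begin{proof}
Condition $(ii)$ of Theorem \ref{mainthm} is preserved by positive multiples and by countable sums of finite total mass. We may thus assume that $\mu$ is a probability measure on one set $E$. For $t\leq t_0$, a maximal $t$-separated subset of $E$ has $N\leq Ct^{1-n}\sigma(E_t)$ points. The balls $B_1,\dots,B_N$ of radius $t$ about these points cover $E$, and $B_j\subset B(\zeta,2t)$ if $\zeta\in B_j$. Hence $\int\mu(B(\zeta,2t))^{-1}d\mu(\zeta)\leq N$. By \eqref{PA} we have $P\mu(\zeta_t)\geq ct^{1-n}\mu(B(\zeta,2t))$, and Jensen's inequality gives
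\[
\int P\mu(\zeta_t)^{-\gamma}\,d\mu(\zeta)\leq\Big(\int\frac{d\mu(\zeta)}{P\mu(\zeta_t)}\Big)^\gamma\leq C\sigma(E_t)^\gamma .
\]
Therefore $\int W_\mu\,d\mu<\infty$, and Theorem \ref{mainthm} applies.
\end{proof}

In the rest of this section $\Omega=\D$, so that $\zeta_t=(1-t)\zeta$. We need Frostman-type measures like those behind Ransford's theorem, but with two-sided bounds. They are provided by a familiar Cantor construction.

\begin{lemma}\label{cantor}
Let $w$ be as in Theorem \ref{slowthm}. There is a probability measure $\mu_w$ on $\T$, with support $E$, such that for $0<t\leq1$
\begin{enumerate}[(a)]
\item $\mu_w(B(\xi,t))\leq C_w\,tw(t)$ and $P\mu_w(\xi_t)\leq C_w\,w(t)$ for all $\xi\in\T$,
\item $P\mu_w(\zeta_t)\geq c_w\,w(t)$ for all $\zeta\in E$,
\item $\sigma(E_t)\leq C_w/w(t)$.
\end{enumerate}
The measure $\mu_w$ is invisible if \eqref{wdiv} holds, and is a deficiency measure otherwise.
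\end{lemma}

\begin{proof}
The function $h(t)=tw(t)$ satisfies $h(t)/2\leq h(t/2)\leq h(t)$. So the integers
\[
d_m=\big\lfloor\log_2\big(h(1)/h(2^{-m})\big)\big\rfloor
\]
satisfy $d_0=0$, $d_m-d_{m-1}\in\{0,1\}$ and $2^{-d_m}\asymp h(2^{-m})$. Let $e_m=0$ if $d_m=d_{m-1}$, and let the remaining $e_m$ be independent random variables which are uniform on $\{0,1\}$. Let $\mu_w$ be the distribution of $\exp\big(2\pi i\sum_{m\geq1}e_m2^{-m}\big)$.

For each $m$, the measure $\mu_w$ is a sum of $2^{d_m}$ measures of mass $2^{-d_m}$, supported on distinct closed dyadic arcs of length $2^{-m}$. This gives $(c)$ and the first bound in $(a)$. It also gives $\mu_w(B(\zeta,t))\geq c_wh(t)$ for $\zeta\in E$, which implies $(b)$. Since $w$ is non-increasing, $\mu_w(B(\xi,s))\leq C_w\,sw(t)$ for all $s\geq t$. Hence
\[
P\mu_w(\xi_t)\leq\frac Ct\sum_{k=0}^\infty4^{-k}\mu_w(B(\xi,2^kt))\leq C_w\,w(t).
\]
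By $(a)$ and $(b)$, the function $W_{\mu_w}$ is infinite everywhere if \eqref{wdiv} holds, and is finite on $E$ otherwise. The last statement now follows from Theorem \ref{mainthm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slowthm}]
The bound on $|S_\mu|$ says that $P\mu(\zeta_t)\leq w(t)$. Under \eqref{wdiv} it implies that $W_\mu\equiv\infty$, so $\mu$ is invisible. If \eqref{wdiv} fails, then a small positive multiple of $\mu_w$ satisfies the bound and is a deficiency measure. It is singular by Lemma \ref{necessity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaugethm}]
We now have $0<\beta<1$ and $\alpha=1-\beta$. Write $L(t)=\log(e/t)$. If $E$ is a non-empty compact set of length zero, then $\sigma(E_t)\asymp\sum_J\min(|J|,t)$. Moreover, for fixed $\kappa\geq0$,
\[
\int_0^1t^{-\beta}\min(\ell,t)L(t)^\kappa\,\frac{dt}{t}\asymp\ell^\alpha L(\ell)^\kappa,\qquad 0<\ell\leq1 .
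\]
Thus \eqref{logcond} is equivalent to
\begin{equation}\label{logint}
\int_0^1t^{-\beta}\sigma(E_t)L(t)^\kappa\,\frac{dt}{t}<\infty .
\end{equation}

We prove $(i)$. Since $\gamma/(1-\gamma)=1/\beta$, H\"older's inequality gives
\[
\int_0^1\big(t^{-\beta}\sigma(E_t)\big)^\gamma\frac{dt}{t}\leq
\Big(\int_0^1t^{-\beta}\sigma(E_t)L(t)^\kappa\frac{dt}{t}\Big)^{\gamma}
\Big(\int_0^1L(t)^{-\kappa/\beta}\frac{dt}{t}\Big)^{1-\gamma}.
\]
For $\kappa>\beta$ the right-hand side is finite, and Lemma \ref{sets} applies. For $\kappa=\beta$ we set
\[
w(t)=t^{-\beta}\big(L(t)\log L(t)\big)^{1+\beta}
\]
on an interval $(0,t_*]$, and $w(t)=w(t_*)$ for $t>t_*$. If $t_*$ is small, then $w$ has the monotonicity properties required in Lemma \ref{cantor}. Near zero we have $(t^\beta w)^{-\gamma}=1/(L\log L)$, so \eqref{wdiv} holds and $\mu_w$ is invisible. By part $(c)$ of that lemma, the support $E$ of $\mu_w$ has length zero, and
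\[
t^{-\beta}\sigma(E_t)L(t)^\beta\leq\frac{C_w}{L(t)(\log L(t))^{1+\beta}},\qquad t\leq t_* .
\]
Hence \eqref{logint} holds with $\kappa=\beta$.

We turn to $(ii)$. Let $\phi$ be a gauge. If $\phi(t)/t^\alpha$ is bounded, then the set just constructed is a $\phi$-set, and it supports a measure which is not a deficiency measure.

Suppose instead that $\phi(t)/t^\alpha$ is unbounded. We will find a non-zero deficiency measure which vanishes on all $\phi$-sets. Choose $s_j\in(0,1)$ with $\phi(s_j)\geq4^js_j^\alpha$ for $j\geq1$, and put
\[
w_j(t)=2^js_j^{-\beta}\max(1,s_j/t),\qquad w=\inf_{j\geq1}w_j .
\]
Then $w\geq1$, the function $w$ is non-increasing, and $tw(t)$ is non-decreasing. Since $t^\beta w_j(t)=2^j\max\big((t/s_j)^\beta,(s_j/t)^\alpha\big)$, we have
\[
\int_0^1(t^\beta w)^{-\gamma}\,\frac{dt}{t}\leq\sum_{j\geq1}\int_0^1(t^\beta w_j)^{-\gamma}\,\frac{dt}{t}\leq C\sum_{j\geq1}2^{-j\gamma}<\infty .
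\]
So $\mu_w$ is a deficiency measure. By part $(a)$ of Lemma \ref{cantor}, it gives mass at most $C_w2^js_j^\alpha$ to every arc of length $2s_j$.

Let $K\subset\T$ be a non-empty $\phi$-set. Choose a maximal subset of $K$ which is $s_j$-separated with respect to normalized arc length, and let $N_j$ be its cardinality. Then $\mu_w(K)\leq C_w2^js_j^\alpha N_j$. The chosen points cut $\T$ into $N_j$ arcs $I$ with $|I|\geq s_j$. Up to a set of length zero, each $I$ is a union of complementary arcs $J$ of $K$. Since $\phi$ is a gauge,
\[
\sum_{J\subset I}\phi(|J|)\geq\frac{\phi(|I|)}{|I|}\sum_{J\subset I}|J|=\phi(|I|)\geq4^js_j^\alpha .
\]
Summing over $I$, we conclude that $\mu_w(K)\leq C_w2^{-j}\sum_J\phi(|J|)$ for every $j$. Hence $\mu_w(K)=0$.
\end{proof}

\section{The case of the Liouville equation}\label{liouvillesec}

For the exponential nonlinearity we have $\gamma=1$, and the conditions on sets in Lemmas \ref{necessity} and \ref{sets} coincide. This is why a description by Beurling--Carleson sets is available in that case. For the disk, the following statement is Ivrii's theorem from \cite{ivrii}.

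\begin{prop}
Let $\Omega\subset\R^n$ be a smooth bounded domain. A measure on $\bd$ is the deficiency measure of a nearly maximal solution of $\Delta u=e^{2u}$ if and only if it is concentrated on a countable union of compact sets $E$ with
\[
\int_{\bd}\log^+\frac1{\operatorname{dist}(\xi,E)}\,d\sigma(\xi)<\infty .
\]
\end{prop}

\begin{proof}
By Fubini's theorem,
\[
\int_0^{t_0}\sigma(E_t)\,\frac{dt}{t}=\int_{\bd}\log^+\frac{t_0}{\rho_E(\xi)}\,d\sigma(\xi).
\]
Since $\beta=0$ and $\gamma=1$, necessity follows from Lemma \ref{necessity} and sufficiency from Lemma \ref{sets}.
\end{proof}

\section{Some closing questions and remarks}\label{questionsec}

Our proofs rely on the two-sided estimate \eqref{Fsize} and on the smoothness of the boundary. We do not know what happens without them.

\begin{enumerate}
\item Let $f$ be any non-negative, increasing convex function which satisfies the Keller--Osserman condition. In our two cases, $a^{-\gamma}$ is comparable to the distance from the blow-up point at which a solution of $y''=f(y)$ has the large slope $a$. Does Theorem \ref{mainthm} hold for general $f$ if $\Phi'(a)$ is defined to be this distance, and $W_\mu$ is replaced by $\widetilde W_\mu$?

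\item The exponent $\gamma$ comes from the linear decay of positive harmonic functions at a smooth boundary. What takes the place of \eqref{Wdef} in a Lipschitz domain?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bandlemarcus} C.~Bandle and M.~Marcus, \textit{``Large'' solutions of semilinear elliptic equations: existence, uniqueness and asymptotic behaviour}, J. Anal. Math., 58 (1992), pp.~9--24.

\bibitem{bbc} R.~D. Berman, L.~Brown and W.~S. Cohn, \textit{Moduli of continuity and generalized BCH sets}, Rocky Mountain J. Math., 17 (1987), pp.~315--338.

\bibitem{chungzhao} K.~L. Chung and Z.~Zhao, \textit{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

\bibitem{gt} D.~Gilbarg and N.~S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{hedbergwolff} L.~I. Hedberg and T.~H. Wolff, \textit{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier, 33 (1983), pp.~161--187.

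\bibitem{ivrii} O.~Ivrii, \textit{Prescribing inner parts of derivatives of inner functions}, J. Anal. Math., 139 (2019), pp.~495--519.

\bibitem{ivriinicolau} O.~Ivrii and A.~Nicolau, \textit{Beurling--Carleson sets, inner functions and a semi-linear equation}, Anal. PDE, 17 (2024); arXiv:2210.01270.

\bibitem{keller} J.~B. Keller, \textit{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math., 10 (1957), pp.~503--510.

\bibitem{korenblum} B.~Korenblum, \textit{Cyclic elements in some spaces of analytic functions}, Bull. Amer. Math. Soc., 5 (1981), pp.~317--318.

\bibitem{lazermckenna} A.~C. Lazer and P.~J. McKenna, \textit{On a problem of Bieberbach and Rademacher}, Nonlinear Anal., 21 (1993), pp.~327--335.

\bibitem{malman} B.~Malman, \textit{Cyclic inner functions in growth classes and applications to approximation problems}, arXiv:2205.01778, 2022.

\bibitem{marcusveron} M.~Marcus and L.~V\'eron, \textit{Nonlinear Second Order Elliptic Equations Involving Measures}, De Gruyter, 2014.

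\bibitem{mattila} P.~Mattila, \textit{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{osserman} R.~Osserman, \textit{On the inequality $\Delta u\geq f(u)$}, Pacific J. Math., 7 (1957), pp.~1641--1647.

\bibitem{ransford} T.~Ransford, \textit{On the decay of singular inner functions}, Canad. Math. Bull., 64 (2021), pp.~902--905.

\bibitem{roberts} J.~W. Roberts, \textit{Cyclic inner functions in the Bergman spaces and weak outer functions in $H^p$, $0<p<1$}, Illinois J. Math., 29 (1985), pp.~25--38.

\end{thebibliography}

\end{document}
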